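# A short proof of the mean-field limit for continuous exchange-driven growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam and Schlichting derived the continuous generalized exchange-driven growth equation from a particle system, under either of two moment hypotheses. We give a short proof of convergence that needs neither. It uses one family of Lipschitz test functions, the Arzelà–Ascoli theorem and Doob's inequality. Their theorem also asserts that the limit is deterministic. We prove this under their second-moment hypothesis, with convergence of the whole sequence. Under their other hypothesis, we show by a counterexample that the limit can be a random solution.

## 1. Setting and results

### The model

Consider a sequence of systems indexed by $n$, with parameters $L\ge2$, $N$, $\varepsilon$ such that
$$L\to\infty,\qquad \varepsilon\to0,\qquad N\varepsilon/L\to\rho\ge 0.$$
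There are $L$ clusters with masses $\eta_i\in\varepsilon\mathbb N_0$ and total mass $N\varepsilon$. For $i\ne j$ and $z\in\{\varepsilon,2\varepsilon,\dots,\eta_i\}$, cluster $i$ gives mass $z$ to cluster $j$ at rate $\varepsilon K(\eta_i,\eta_j,z)/(L-1)$.

Put $\bar\rho=\sup_n N\varepsilon/L$. Let $\mathcal P$ be the set of probability measures on $\mathbb R_+=[0,\infty)$ with mean at most $\bar\rho$, with the Wasserstein metric $W_1$. The empirical measure $\mu^n_t=L^{-1}\sum_i\delta_{\eta_i(t)}$ is a random element of the Skorokhod space $D=D([0,\infty),\mathcal P)$.

Write $\langle f,\mu\rangle=\int f\,d\mu$ and $w(x)=1+x$, and set
$$\Delta f(x,y,z)=f(x-z)-f(x)+f(y+z)-f(y),$$
$$Bf(x,y)=\int_0^x (K\Delta f)(x,y,z)\,dz,\qquad Q(\mu)f=\langle Bf,\mu\otimes\mu\rangle .$$
A *solution* is a weakly continuous curve $c:[0,\infty)\to\mathcal P$ such that
$$\langle f,c_t\rangle=\langle f,c_0\rangle+\int_0^tQ(c_s)f\,ds\qquad\text{for all }t\ge0\text{ and all Lipschitz }f. \tag{1}$$
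Taking $f(x)=x$ shows that solutions conserve the mean.

### Previous results

The equation was introduced in [1]. To my knowledge, its only derivation from this particle system is the main theorem of Lam and Schlichting [7, Theorem 1.8]. Their assumption on the kernel, with a constant absorbed into $\varphi$, is the following.

**(A)** Each $K(\cdot,\cdot,z)$ is continuous on $(0,\infty)\times\mathbb R_+$. The functions $K(x,y,\cdot)$ have a common modulus of continuity. Moreover $0\le K\le w(x)w(y)\varphi(z)$, where $\varphi$ and $z\varphi$ are uniformly continuous and integrable.

They assume that $\mu^n_0$ converges in law to a deterministic $c_0$ of mean $\rho$, and that one of two moment bounds holds.

**(M1)** $\sup_n\mathbb E\langle x^2,\mu_0^n\rangle<\infty$.

**(M2)** $\sup_n\mathbb E\langle g,\mu_0^n\rangle<\infty$ for an admissible $g$ such that $g\varphi$ is uniformly continuous and integrable. *Admissible* means that $g\in C^2$, $g,g',g''\ge0$, $g'\to\infty$, $g'(x+z)\lesssim g'(x)+g'(z)$ and $g'\lesssim1+g/w$.

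They also require $\varepsilon\to0$ "sufficiently fast". By [7, Proposition 2.8], this includes $L\,\omega_\psi(\varepsilon)\to0$, where $\omega_\psi$ is the modulus of continuity of $\psi=w\varphi$ in case (M1), and of $\psi=(w+g)\varphi$ in case (M2).

Their stated conclusion is that, along a subsequence, the law of $\mu^n$ converges on $D$ to $\delta_c$ for a solution $c$. Their proof addresses tightness and the fact that limit laws are carried by solutions. It gives no argument that a limit law is a point mass. Separately, they prove uniqueness among solutions with a density, for smooth kernels [7, Theorem 1.11].

For the discrete model with unit exchanges, the mean-field limit was proved under a second-moment bound in [4]. That bound was removed in [5] for a class of strictly sublinear kernels, by variational methods. Symmetric superlinear rates are treated in [6].

### What is new

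Let $\lambda_n=\varepsilon\sum_{k=1}^N\delta_{k\varepsilon}$. We assume only the following.

* **(H1)** $K$ is continuous on $(0,\infty)\times\mathbb R_+^2$, and $0\le K\le w(x)w(y)\varphi(z)$ with $\varphi$ continuous and $\int z\varphi\,dz<\infty$.
* **(H2)** $\sup_n\int z\varphi\,d\lambda_n<\infty$ and $L^{-1}\int z^2\varphi\,d\lambda_n\to0$.
* **(H3)** $W_1(\mu^n_0,c_0)\to0$ in probability.

The hypotheses of [7] imply these. This is immediate for (H1) and (H3). For (H2), note that for $R\ge0$,
$$\int_{z>R}z\varphi\,d\lambda_n\le\int_{(R-\varepsilon)_+}^\infty\psi\,dz+\bar\rho L\,\omega_\psi(\varepsilon).$$
Taking $R=0$ gives the first condition. For the second, use $z/L\le R/L+\bar\rho\mathbf 1_{z>R}$ on the support of $\lambda_n$, and let $n\to\infty$ and then $R\to\infty$. If $\varphi$ is nonincreasing, the left side is at most $\int_{(R-\varepsilon)_+}^\infty(z+\varepsilon)\varphi\,dz$, so (H2) holds however slowly $\varepsilon\to0$.

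Let $S$ be the set of solutions starting from $c_0$. On $D$ we use the metric of locally uniform convergence,
$$d(\mu,\nu)=\int_0^\infty e^{-T}\sup_{t\le T}W_1(\mu_t,\nu_t)\,dT,$$
which dominates the Skorokhod metric of [3, §3.5].

**Theorem 1.** *Assume (H1)–(H3).*

*(i) The set $S$ is nonempty and compact, and $d(\mu^n,S)\to0$ in probability. Every subsequence of $(\mu^n)$ has a further subsequence converging in law in $D$ to a random element of $S$.*

*(ii) If $\langle x^2,c_0\rangle<\infty$, then $S=\{c\}$ is a single point. Hence the laws of the whole sequence $(\mu^n)$ converge to $\delta_c$.*

*(iii) The conclusion of (ii) holds for every $c_0$ if $K$ is $C^1$ in $(x,y)$, with*
$$|\partial_xK|\le w(y)\varphi(z),\qquad|\partial_yK|\le w(x)\varphi(z),\qquad K(x,y,x)=0 .$$

**Theorem 2.** *There are a kernel satisfying (A) and deterministic initial data satisfying (M2) and (H3), with $\varepsilon\to0$ as fast as desired, such that no subsequence of the laws of $\mu^n$ converges to a point mass.*

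These results cover [7, Theorem 1.8] as follows.

* Under (M1), $\langle x^2\wedge R,c_0\rangle=\lim_n\mathbb E\langle x^2\wedge R,\mu_0^n\rangle$ is bounded in $R$. So (ii) proves the theorem as stated, without passing to a subsequence.
* Under (M2), the theorem is false if $c$ is required to be deterministic. With $c$ allowed to be random, (i) proves it without using (M2).
* Under the smoothness assumption of [7], (iii) gives the full law of large numbers, with no condition on densities, entropy, higher moments or mixed derivatives.

We also drop the common modulus of continuity in (A), which excludes product kernels such as $xy\,e^{-z}$.

The proof in [7] develops a calculus of admissible moments, verifies Aldous' criterion by estimating a measure-valued martingale in $W_1$, and identifies the limit by a truncation argument. The law of large numbers there also needs entropy estimates and Sanov's theorem. None of these steps, and no result of [7], is used below. The main simplification is inequality (2), which controls tails by Lipschitz test functions. It lets us do the compactness argument one sample path at a time.

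Besides textbook analysis and probability, we use three standard facts about $W_1$ on $\mathbb R_+$ (see [11]):

* $W_1(\mu,\nu)$ is the supremum of $\langle f,\mu-\nu\rangle$ over $1$-Lipschitz $f$.
* $W_1(\mu,\nu)$ is the $L^1(0,1)$ distance between the quantile functions.
* Uniformly integrable families are relatively compact for $W_1$.

## 2. Convergence: proof of Theorem 1(i)

Let $a$ be an upper bound for $\int z\varphi\,dz$ and for all $\int z\varphi\,d\lambda_n$. Put $m=1+\bar\rho$ and $C=8am^2$. For an empirical measure $\mu=L^{-1}\sum_i\delta_{\eta_i}$ of the $n$th system, the drift of $\langle f,\mu\rangle$ is
$$Q_n(\mu)f=\frac1{L(L-1)}\sum_{i\ne j}B_nf(\eta_i,\eta_j),\qquad B_nf(x,y)=\int_0^x(K\Delta f)\big(x,y,\varepsilon\lceil z/\varepsilon\rceil\big)\,dz .$$
For $R\in\mathbb N$ define
$$u_R=\min(w/R,1),\qquad h_R=w\,u_R .$$
The function $u_R$ is nondecreasing and subadditive, and $0\le h_R'\le2u_R\le2$ almost everywhere.

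**Lemma 3.** *For Lipschitz $f$:*

*(a) $|Q_n(\mu)f|\le C\operatorname{Lip}(f)$.*

*(b) $Q_n(\mu)h_R\le C\langle h_R,\mu\rangle$.*

*(c) If $W_1(\mu_n,\mu)\to0$, then $Q_n(\mu_n)f\to Q(\mu)f$.*

*The same statements hold on all of $\mathcal P$ with $Q$ in place of $Q_n$.*

*Proof.* Since $|\Delta f|\le2z\operatorname{Lip}(f)$, we have $|B_nf|\le2a\operatorname{Lip}(f)\,w(x)w(y)$. Since $h_R$ is increasing and $z\le x$,
$$\Delta h_R\le h_R(y+z)-h_R(y)\le 2z\,u_R(x+y)\le2z\,\big(u_R(x)+u_R(y)\big). \tag{2}$$
Hence $B_nh_R\le2a\big(h_R(x)w(y)+w(x)h_R(y)\big)$. The average of a nonnegative function over pairs $i\neq j$ is at most twice its integral against $\mu\otimes\mu$, and $\langle w,\mu\rangle\le m$. This gives (a) and (b).

For (c), if lattice points $(x_n,y_n)$ tend to $(x,y)$, then $B_nf(x_n,y_n)\to Bf(x,y)$ by bounded convergence. (When $x=0$, the range of integration shrinks to a point.) Let $U,V$ be independent and uniform on $(0,1)$. Let $X_n,Y_n$ be the quantiles of $\mu_n$ at $U,V$, and let $X,Y$ be those of $\mu$. Then $X_n\to X$ and $Y_n\to Y$ in $L^1$, and
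$$Q_n(\mu_n)f=\tfrac L{L-1}\,\mathbb E\big[B_nf(X_n,Y_n)\,\mathbf 1_{\lceil LU\rceil\ne\lceil LV\rceil}\big].$$
The integrand tends to $Bf(X,Y)$ in probability. It is dominated by a multiple of $w(X_n)w(Y_n)$, which converges in $L^1$ by independence. This proves (c).

For $Q$, omit the rounding of $z$, the indicator and the factor $L/(L-1)$. ∎

Fix a countable set $\mathcal F$ of $1$-Lipschitz functions that contains every $h_R/2$ and is dense, for locally uniform convergence, among all $1$-Lipschitz functions. By dominated convergence, it suffices to test against $\mathcal F$, both in the dual formula for $W_1$ and in (1). For a path $\nu$ of empirical measures of the $n$th system, put
$$M^{n,f}_t[\nu]=\langle f,\nu_t-\nu_0\rangle-\int_0^tQ_n(\nu_s)f\,ds .$$

**Lemma 4.** *Let $\nu^n$ be deterministic càdlàg paths of this kind, for infinitely many $n$. Suppose that $\nu^n_0\to c_0$ and that $M^{n,f}[\nu^n]\to0$ locally uniformly for every $f\in\mathcal F$. Then a subsequence converges in $d$ to an element of $S$. The same conclusion holds for any sequence $\nu^n\in S$.*

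*Proof.* By (a), the function $t\mapsto\langle f,\nu^n_t\rangle-M_t^{n,f}[\nu^n]$ is $C$-Lipschitz for $f\in\mathcal F$. By Arzelà–Ascoli and a diagonal argument, pass to a subsequence along which each $\langle f,\nu_t^n\rangle$ converges locally uniformly to a $C$-Lipschitz function $\Lambda_f(t)$.

By (b) and Gronwall's lemma,
$$\limsup_n\,\sup_{t\le T}\langle h_R,\nu^n_t\rangle\le e^{CT}\langle h_R,c_0\rangle .$$
The right side tends to $0$ as $R\to\infty$, and $h_R(x)\ge x\mathbf 1_{x\ge R}$. So whenever $t_n\to t$, the sequence $(\nu^n_{t_n})$ is uniformly integrable, hence relatively compact. Every limit point integrates each $f\in\mathcal F$ to $\Lambda_f(t)$. Therefore $\nu^n_{t_n}$ converges to a measure $c_t$ depending only on $t$, and $W_1(c_s,c_t)\le C|t-s|$.

Since this holds for every convergent sequence $(t_n)$, we have $\nu^n\to c$ locally uniformly. By (a), (c) and dominated convergence, $c$ satisfies (1).

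For $\nu^n\in S$, repeat the argument with $Q$ in place of $Q_n$ and with $M=0$. ∎

*Proof of Theorem 1(i).* For $f\in\mathcal F$, the process $M^{n,f}[\mu^n]$ is the Dynkin martingale of a finite Markov chain. An exchange of mass $z$ changes it by at most $2z/L$. By Doob's inequality and (H2),
$$\mathbb E\sup_{t\le T}\big|M^{n,f}_t[\mu^n]\big|^2\le4T\,\frac{(mL)^2}{L-1}\int\Big(\frac{2z}L\Big)^2\varphi\,d\lambda_n\le\frac{32\,Tm^2}L\int z^2\varphi\,d\lambda_n\longrightarrow0 .$$
Realize all the systems on one probability space. Since $\mathcal F$ is countable, every subsequence has a further subsequence along which the hypotheses of Lemma 4 hold almost surely. So $S\neq\emptyset$, and $d(\mu^n,S)\to0$ almost surely along that subsequence. Hence $d(\mu^n,S)\to0$ in probability. Lemma 4 also shows that $S$ is compact.

Finally, let $\gamma^n$ be the first term of a fixed dense sequence in $S$ that satisfies $d(\mu^n,\gamma^n)<d(\mu^n,S)+1/n$. The laws of the $\gamma^n$ lie on the compact set $S$, so every subsequence has a weakly convergent further subsequence. Since $d(\mu^n,\gamma^n)\to0$ in probability, the laws of $\mu^n$ have the same limit in $D$. ∎

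## 3. Uniqueness: proof of Theorem 1(ii) and (iii)

Both methods are known in related settings. Uniqueness from a second moment goes back to Norris [9] for Smoluchowski's equation. For exchange models see [2], and [8] for symmetric kernels and solutions with densities. The tail-function method in (iii) is that of [10] and [7]; we write it in dual form, which needs no densities.

Let $c,\tilde c\in S$. Since $\|\varphi\|_1<\infty$, each $Q(c_t)$ is a finite signed measure, and (1) is an identity of measures. Put $e_t=c_t-\tilde c_t$ and $q_t=Q(c_t)-Q(\tilde c_t)$. Then $e_t=\int_0^tq_s\,ds$ and
$$\langle f,q_s\rangle=\langle Bf,\;e_s\otimes c_s+\tilde c_s\otimes e_s\rangle . \tag{3}$$
We use the chain rule $|v(t)|=\int_0^t\operatorname{sgn}(v)\,v'\,ds$, valid for absolutely continuous $v$ with $v(0)=0$.

*Proof of (ii).* Lemma 3(b) gives $\langle h_R,c_t\rangle\le e^{Ct}\langle h_R,c_0\rangle$. Since $Rh_R\uparrow w^2$,
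$$\langle w^2,c_t\rangle\le e^{Ct}\langle w^2,c_0\rangle,$$
and likewise for $\tilde c$. In particular $\langle w,|q_t|\rangle\le 4m\|\varphi\|_1\langle w^2,c_t+\tilde c_t\rangle$ is locally bounded.

If $A$ is Lebesgue-null, then $x-z\notin A$ and $y+z\notin A$ for almost every $z$. So $Q(c_t)(A)\le0$ and $c_t(A)\le c_0(A)$. It follows that $c_t$, $\tilde c_t$ and $q_t$ have densities with respect to $c_0+dx$. Choose these jointly measurable in $(t,x)$, and put $f_s=w\operatorname{sgn}(e_s)$. The chain rule and Fubini's theorem give
$$\langle w,|e_t|\rangle=\int_0^t\langle f_s,q_s\rangle\,ds.$$
An exchange conserves $w(x)+w(y)$, so
$$\operatorname{sgn}(e_s(x))\,\Delta f_s\le w(x-z)-w(x)+w(y+z)+w(y)=2w(y).$$
Similarly $\operatorname{sgn}(e_s(y))\,\Delta f_s\le2w(x)$. By (3),
$$\langle w,|e_t|\rangle\le2\|\varphi\|_1\int_0^t\langle w^2,c_s+\tilde c_s\rangle\,\langle w,|e_s|\rangle\,ds .$$
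Gronwall's lemma gives $e\equiv0$. ∎

This completes the proof of [7, Theorem 1.8], in its corrected form in case (M2). The rest of the paper is not needed for it.

*Proof of (iii).* Put $F_t(x)=e_t((x,\infty))$ and $f_s(x)=\int_0^x\operatorname{sgn}F_s$. Since $\int_0^\infty|\Delta\mathbf 1_{(r,\infty)}|\,dr\le2z$, the chain rule and Fubini's theorem give
$$\|F_t\|_1=\int_0^t\langle f_s,q_s\rangle\,ds.$$
Fix $s$, $y$ and $z>0$. Let $G(x)=K\Delta f_s$ for $x\ge z$, and $G(x)=0$ for $x<z$. This function is locally Lipschitz because $K(z,y,z)=0$. For almost every $x>z$,
$$G'F_s=(\partial_xK)(\Delta f_s)\,F_s+K\big(f_s'(x-z)F_s(x)-|F_s(x)|\big)\le2z\varphi(z)w(y)\,|F_s| .$$
As $e_s$ has total mass zero, $\langle G(\cdot\wedge R),e_s\rangle=\int_0^RG'F_s\,dx$. Since $G$ grows at most linearly, letting $R\to\infty$ gives
$$\langle G,e_s\rangle\le2z\varphi(z)w(y)\|F_s\|_1.$$
Integrating against $c_s(dy)\,dz$ bounds the first term of (3) by $2am\|F_s\|_1$. Differentiating in $y$ instead gives the same bound for the second term. Thus $\|F_t\|_1\le4am\int_0^t\|F_s\|_1\,ds$, and $F\equiv0$. ∎

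## 4. A random limit: proof of Theorem 2

We arrange the clusters in levels, so that each level sets the next lower level in motion. One very large cluster then triggers a macroscopic change at a random time. Norris [9, §3] used a chain of ever faster levels to obtain non-uniqueness for Smoluchowski's equation.

**The kernel.** For $k\ge3$ put $s_k=2^{8k}$, $\ell_k=2^{5k}$, $p_k=2^{-9k}$, and
$$\theta_k(x)=(1-|x-s_k|)_+,\qquad\tau_k(z)=(\ell_k-|z-2\ell_k|)_+,$$
$$\chi_k(x)=\min\{1,\ |x-s_k|,\ (s_k/4+1-|x-s_k|)_+\}.$$
Define
$$K(x,y,z)=\sum_{k\text{ odd}}\theta_k(x)\chi_{k+1}(y)\tau_k(z)+\sum_{k\text{ even}}\chi_{k+1}(x)\theta_k(y)\tau_k(z).$$
The functions $\theta_k,\chi_k$ are supported in the disjoint intervals $I_k=(s_k/2,3s_k/2)$. So the sum is locally finite, and for each $(x,y)$ at most one term is nonzero. Hence $K$ is continuous, and $1$-Lipschitz in $z$.

Where the $k$th term is nonzero, we have $K\le\ell_k$, $1+z\le4\ell_k$ and $w(x)w(y)\ge s_k^2=\ell_k^{16/5}$. Therefore (A) holds with
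$$\varphi(z)=\big(4/(1+z)\big)^{11/5}.$$

**The initial data.** For $n\ge4$ take $L=2^{9n}$ and $\varepsilon=2^{-j_n}$, with $j_n\ge n$ arbitrary. Put $L_k=p_kL$, so that $L_n=1$. Start with:

* $L_k$ clusters of mass $s_k$, for $3\le k<n$;
* one cluster of mass $s_n-2^{-n}$;
* all other clusters empty.

Since $\sum p_ks_k<\infty$, (H3) holds with $c_0=\sum_{k\ge3} p_k\delta_{s_k}+(1-\sum_{k\ge3} p_k)\delta_0$. Since $\sum p_ks_k^{11/10}<\infty$, (M2) holds with $g=w^{11/10}$. Since $\varphi$ is decreasing, (H2) holds too.

**The dynamics.** Say that a cluster has *level* $k$ if its mass $x$ lies in $I_k$, and call $|x-s_k|$ its *displacement*. It can jump only while its displacement is below $s_k/4+1$, and then by less than $3\ell_k$. So it never changes level. Empty clusters never move. The constraint $z\le x$ is never binding, because $3\ell_k<s_k/2$.

Call a cluster *awake* once it has taken part in a jump. Odd levels only give mass, even levels only receive it, and every jump has size greater than $2$. So an awake cluster of level $k$ has displacement at least $1$, and hence $\theta_k=0$. A sleeping cluster of level $k<n$ has $\theta_k=1$ and $\chi_k=0$.

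Each jump due to the $k$th term therefore wakes a cluster of level $k$, and there are at most $L_k$ such jumps. For $3\le k<n$, the total displacement at level $k+1$ is thus always at most
$$3\ell_kL_k+3\ell_{k+1}L_{k+1}=51\,\ell_{k+1}L_{k+1}\le s_{k+1}L_{k+1}/16 .$$
(When $k+1=n$, the second summand covers the initial displacement.) So at most $L_{k+1}/4$ clusters of that level have displacement above $s_{k+1}/4$. All its other awake clusters have $\chi_{k+1}=1$.

**The cascade.** Let $T_k$ be the first time at which at least half of level $k$ is awake. The corners of $\tau_k$ lie on the lattice, so $\int\tau_k\,d\lambda_n=\ell_k^2$ for $k<n$. The time $T_n$ is that of the first jump of the system. It is exponential with rate
$$\frac{L_{n-1}\,2^{-n}\,\ell_{n-1}^2}{L-1}=\frac{L}{2(L-1)}\in[\tfrac12,1].$$
For $T_{k+1}\le t<T_k$, clusters of level $k$ are woken at total rate at least
$$\frac1L\cdot\frac{L_k}2\cdot\frac{L_{k+1}}4\cdot\ell_k^2=\frac{L_k}2\,2^{k-11}.$$
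At most $L_k/2$ of them are woken up to time $T_k$, and the expected number woken equals the expected integral of the rate. Hence $\mathbb E(T_k-T_{k+1})_+\le2^{11-k}$. Summing over $k$ gives $\mathbb E\,T_3\le2+2^9<2^{10}$.

Take $t_*=2^{11}$. The fraction of all clusters that are asleep at level $3$ at time $t_*$ is $\langle\theta_3,\mu^n_{t_*}\rangle$. For every $n$,
$$\mathbb P\big(\langle\theta_3,\mu^n_{t_*}\rangle=p_3\big)\ge\mathbb P(T_n>t_*)\ge e^{-t_*},$$
$$\mathbb P\big(\langle\theta_3,\mu^n_{t_*}\rangle\le p_3/2\big)\ge\mathbb P(T_3\le t_*)\ge\tfrac12 .$$
Suppose a subsequence of the laws converged to $\delta_c$. By Theorem 1(i), $c$ would be continuous, so $\langle\theta_3,\mu^n_{t_*}\rangle$ would converge in probability to a constant along that subsequence. This contradicts the two bounds above. ∎
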